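\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{note}[theorem]{Note}

\def\C{{\mathbb C}}
\def\NC{{\rm NC}}
\def\PST{{\rm PST}}
\def\wt{{\rm wt}}
\def\Sym{{\bf Sym}}
\def\leaf{{\circ}}
\def\gr{{\textstyle\bigwedge}}

\title{Free cumulants and prime Schr\"oder trees by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The expansion of the free cumulants over prime Schr\"oder trees, due to
Josuat-Verg\`es, Menous, Novelli and Thibon, is derived from the definition
of the cumulants by a substitution. The only property of trees involved is
their decomposition at the root. This gives the identity in the Schr\"oder
operad, its projection to noncommutative symmetric functions, and the formula
for several operator-valued random variables, with no Hopf algebra, no
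M\"obius function and no cancellation argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Free cumulants and trees}

Free cumulants are defined implicitly, by writing the moments as sums over
noncrossing partitions \cite{Spei1,Spei2}. Josuat-Verg\`es, Menous, Novelli
and Thibon \cite{JMNT} solved these equations by a sum over prime Schr\"oder
trees, with coefficients $\pm1$. Their result has a formal part
\cite[Theorem~4.2]{JMNT}: a certain series $\kappa$ in the Schr\"oder operad
is the alternating sum of the prime trees, and lifts the free cumulants of the
algebra of noncommutative symmetric functions. It also has a probabilistic
part \cite[Section~5]{JMNT}: evaluating $\kappa$ on random variables gives
their free cumulants, scalar or operator-valued.

In \cite{JMNT}, the formal part rests on a cancellation among grafted trees
and on the antipode of the noncommutative Fa\`a di Bruno algebra. The
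probabilistic part is reduced to Speicher's formula by means of a bijection
with arrangements of binary trees, the Kreweras complement, and the values of
the M\"obius function. A second proof, for scalar cumulants, uses a
codendriform morphism defined on the Hopf algebra of Ebrahimi-Fard and Patras
\cite{EFP}. Later, Josuat-Verg\`es \cite{JV} obtained a weighted version by
inverting a deformed zeta function of the noncrossing partitions, and
Celestino and Vargas \cite{CV} deduced the scalar formula from a
cancellation-free expression for the antipode of the Hopf algebra of
\cite{EFP}.

We shall prove both parts directly. The moment and cumulant series satisfy
the classical equation $M(y)=C(M(y)y)$. If $G$ is the alternating sum of
\emph{all} Schr\"oder trees evaluated at $x$, then removing the root shows
that $M(Gx)G=1$. For $y=Gx$, the equation therefore reads
\[
C(x)=M(Gx),
\]
and the right-hand side is the sum over prime trees, written by subtrees of
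the root. The ingredients of this computation are known, and their sources
are given in Section~\ref{sec:rem}. The point of this note is that nothing
else is needed.

\subsection{Operator-valued free probability}

Let $A$ be a unital algebra over $\C$, let $B$ be a unital subalgebra, and
let $\phi:A\to B$ be a $B$-bimodule map with $\phi(1)=1$. The scalar case is
$B=\C$. Denote by $\NC_n$ the set of noncrossing partitions of
$\{1,\dots,n\}$.

A subset $\{i_1<\dots<i_k=n\}$ cuts a sequence of $n$ elements of $A$ as
\[
(a_1,\dots,a_n)=(w_1,a_{i_1},w_2,a_{i_2},\dots,w_k,a_{i_k}),
\]
where the \emph{gaps} $w_j$ are possibly empty sequences. A noncrossing
partition $\pi$ having this subset as a block amounts to an arbitrary choice
of a noncrossing partition $\pi_j$ of each gap, since a block meeting two gaps
would cross the block of $n$. For multilinear maps $f_k:A^k\to B$, set
$f_\emptyset=1$ and
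\begin{equation}\label{eq:nest}
f_\pi[a_1,\dots,a_n]
=f_k\bigl[f_{\pi_1}[w_1]\,a_{i_1},\dots,f_{\pi_k}[w_k]\,a_{i_k}\bigr].
\end{equation}
The \emph{free cumulants} $c_n:A^n\to B$ are the unique solution of the
triangular system
\begin{equation}\label{eq:def}
\phi(a_1\cdots a_n)=\sum_{\pi\in\NC_n}c_\pi[a_1,\dots,a_n]\qquad(n\ge1).
\end{equation}
For $B=\C$, \eqref{eq:nest} is the usual product over the blocks. In general,
it is the nested evaluation of \cite[Definition~2.1.1]{Spei2}, the value of
each gap being attached to its right neighbour.

Fix the block of $n$ in \eqref{eq:def}, and sum over $\pi_1,\dots,\pi_k$ using
\eqref{eq:def} again. This gives
\begin{equation}\label{eq:rec}
\phi(a_1\cdots a_n)=\sum_{k\ge1}\ \sum_{i_1<\dots<i_k=n}
c_k\bigl[\phi(w_1)\,a_{i_1},\dots,\phi(w_k)\,a_{i_k}\bigr],
\end{equation}
where $\phi(w)$ stands for $\phi$ of the product of the terms of $w$.

\section{Schr\"oder trees}

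A \emph{Schr\"oder tree} is either the leaf $\leaf$, or a tree
$t=\gr(t_0,\dots,t_k)$ formed by attaching Schr\"oder trees $t_0,\dots,t_k$,
with $k\ge1$, to a new root. In the second case, $t$ is \emph{prime} when
$t_k=\leaf$. The weight $\wt(t)$ and the number $i(t)$ of internal vertices
vanish on the leaf, and satisfy
\begin{equation}\label{eq:stat}
\wt(t)=k+\sum_{j=0}^k\wt(t_j),\qquad i(t)=1+\sum_{j=0}^k i(t_j).
\end{equation}
A tree of weight $n$ has $n+1$ leaves, so there are finitely many of them.
Let $\PST_n$ be the set of those which are prime.

Consider the formal sums
\begin{equation}
g=\sum_{t}(-1)^{i(t)}\,t,\qquad
p=\sum_{t\ \text{prime}}(-1)^{i(t)-1}\,t,
\end{equation}
and extend $\gr$ by multilinearity. Then
\begin{equation}\label{eq:root}
g=\leaf-\sum_{k\ge1}\gr(\underbrace{g,\dots,g}_{k},g),\qquad
p=\sum_{k\ge1}\gr(\underbrace{g,\dots,g}_{k},\leaf).
\end{equation}
Indeed, expanding the right-hand sides produces each tree (respectively, each
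prime tree) exactly once, and the signs agree by \eqref{eq:stat}. The next two
sections are two readings of \eqref{eq:root}.

\section{The operadic formula}

\subsection{Polish codes and noncommutative symmetric functions}

Let $S_0,S_1,\dots$ be noncommuting indeterminates, $S_n$ having weight $n$.
We work in the completion of $\C\langle S_0,S_1,\dots\rangle$ for this
grading, whose elements have a polynomial component in each weight. A tree is
identified with its Polish code, defined by
\begin{equation}
S^{\leaf}=S_0,\qquad S^{\bigwedge(t_0,\dots,t_k)}=S_kS^{t_0}\cdots S^{t_k}.
\end{equation}
Every code ends with $S_0$, so that $g=\eta S_0$ for a unique series $\eta$.
It is invertible, its component of weight $0$ being $1$. Following
\cite{JMNT}, where $g$ is denoted by $g_c$, set
\begin{equation}
\kappa=\eta^{-1}S_0.
\end{equation}

The algebra morphism $S_0\mapsto1$ takes its values in the completion of the
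algebra $\Sym=\C\langle S_1,S_2,\dots\rangle$ of noncommutative symmetric
functions. There, the \emph{noncommutative free cumulants} are the elements
$K_n$, homogeneous of weight $n$, such that
\begin{equation}\label{eq:K}
\sigma_1=\sum_{n\ge0}K_n\sigma_1^n,\qquad
\text{where }\sigma_1=1+\sum_{k\ge1}S_k.
\end{equation}
Writing $S^{ij\cdots}$ for $S_iS_j\cdots$, one finds $K_0=1$ and
\begin{equation}\label{eq:K3}
K_1=S_1,\qquad K_2=S_2-S^{11},\qquad K_3=S_3-2S^{21}-S^{12}+2S^{111}.
\end{equation}

\subsection{Expansion and projection of $\kappa$}

\begin{theorem}[{\cite[Theorem 4.2]{JMNT}}]\label{th:op}
For $n\ge1$, the component of weight $n$ of $\kappa$ is
\begin{equation}\label{eq:PST}
\kappa_n=\sum_{t\in\PST_n}(-1)^{i(t)-1}S^t.
\end{equation}
Moreover, $S_0\mapsto1$ sends $\kappa$ to $K=\sum_{n\ge0}K_n$.
\end{theorem}

\begin{proof}
Put $u=1+\sum_{k\ge1}S_kg^k$. In Polish notation, \eqref{eq:root} reads
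\begin{equation}\label{eq:u}
ug=S_0,\qquad uS_0=S_0+p.
\end{equation}
Cancelling the last letter $S_0$ in the first equation gives $u\eta=1$. Hence
$\kappa=uS_0=S_0+p$, which is \eqref{eq:PST}.

Let $h$ be the common image of $g$ and $\eta$ under $S_0\mapsto1$. That of
$\kappa$ and $u$ is then
\[
h^{-1}=1+\sum_{k\ge1}S_kh^k.
\]
For a series $f$ in $S_1,S_2,\dots$ with homogeneous components $f_m$, define
$E(f)=\sum_m f_mh^m$. This map is linear, and continuous since it does not
lower weights. We have
\[
E(f\sigma_1)=\sum_{m\ge0}f_m\Bigl(1+\sum_{k\ge1}S_kh^k\Bigr)h^m=E(f)\,h^{-1}.
\]
Thus $E(\sigma_1)=h^{-1}$ and $E(K_n\sigma_1^n)=K_nh^nh^{-n}=K_n$. Applying
$E$ to \eqref{eq:K} yields $h^{-1}=K$.
\end{proof}

For example,
\[
\kappa_3=S^{30000}-S^{210000}-S^{201000}-S^{120000}+S^{1110000}+S^{1101000},
\]
and erasing the zeros gives the value of $K_3$ in \eqref{eq:K3}.

\begin{note}{\rm
The operadic equations of \cite{JMNT} were not needed, but they follow at
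once. Let $f_c=S_0+\sum_{k\ge1}S_kS_0^{k+1}$. Composition in the group of the
operad is substitution for $S_0$, so $ug=S_0$ means that $f_c\circ g=S_0$.
Substituting $f_c$ for $S_0$ in it shows that $X=g\circ f_c$ satisfies
$X+\sum_{k\ge1}S_kX^{k+1}=f_c$. This determines $X$ weight by weight, whence
$X=S_0$. It follows that $(u\circ f_c)S_0=f_c$, which is the equation written
$\kappa\dashv f_c=f_c$ in \cite{JMNT}.}
\end{note}

\section{Operator-valued free cumulants}

A tree $t$ of weight $n$ defines a multilinear map $\phi_t:A^n\to B$. Set
$\phi_\leaf=1$. For $t=\gr(t_0,\dots,t_k)$, write
\begin{equation}\label{eq:cut}
(a_1,\dots,a_n)=(v_0,a_{i_1},v_1,\dots,a_{i_k},v_k),
\end{equation}
where $v_j$ has length $\wt(t_j)$, and set
\begin{equation}\label{eq:eval}
\phi_t[a_1,\dots,a_n]=\phi\bigl(\phi_{t_0}[v_0]\,a_{i_1}\,\phi_{t_1}[v_1]
\cdots a_{i_k}\,\phi_{t_k}[v_k]\bigr).
\end{equation}
This is the evaluation of \cite[Section 5]{JMNT}: the variables sit between
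consecutive leaves, and each internal vertex applies $\phi$. For instance,
\begin{equation}\label{eq:ex}
\begin{tikzpicture}[scale=0.7,thick,baseline=(current bounding box.center)]
\draw (1,0)--(1.5,0.6)--(2,0);
\draw (4,0)--(4.5,0.5)--(5,0);
\draw (3,0)--(4.5,1.2)--(6,0);
\draw (4.5,0.5)--(4.5,2.4);
\draw (1.5,0.6)--(4.5,2.4)--(7,0);
\foreach \j in {1,...,6} \node at (\j+0.5,-0.4) {$a_{\j}$};
\end{tikzpicture}
\quad\longmapsto\quad
\phi\bigl(\phi(a_1)\,a_2\,\phi(a_3\phi(a_4)a_5)\,a_6\bigr).
\end{equation}

\begin{theorem}[{\cite[Section 5]{JMNT}}]\label{th:prob}
The evaluation of $\kappa_n$ is the $n$th free cumulant: for $n\ge1$ and
$a_1,\dots,a_n\in A$,
\begin{equation}\label{eq:main}
c_n[a_1,\dots,a_n]=\sum_{t\in\PST_n}(-1)^{i(t)-1}\phi_t[a_1,\dots,a_n].
\end{equation}
\end{theorem}

\begin{proof}
Consider formal series over $A$ in letters $z_1,\dots,z_n$ which commute with
$A$ but not with each other. A multilinear map on $A$ extends to such series:
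it acts on the coefficients, and the words in the $z_i$ are concatenated in
the order of the arguments. Equations \eqref{eq:rec} and \eqref{eq:eval} keep
their arguments in order, so they remain true for series.

For a series $y$ without constant term, let
\[
M(y)=1+\sum_{k\ge1}\phi(y^k),\qquad C(y)=1+\sum_{k\ge1}c_k[y,\dots,y].
\]
Take all the arguments equal to $y$ in \eqref{eq:rec}, and sum over their
number. The lengths of the gaps then vary independently, so that
\begin{equation}\label{eq:MC}
M(y)=C\bigl(M(y)\,y\bigr).
\end{equation}

Now let $x=a_1z_1+\dots+a_nz_n$, and let $G$ and $P$ be the images of $g$ and
$p$ under $t\mapsto\phi_t[x,\dots,x]$. They are well-defined series with
coefficients in $B$, the image of $t$ being homogeneous of degree $\wt(t)$.
By \eqref{eq:eval}, the images of the equations \eqref{eq:root} are
\[
G=1-\sum_{k\ge1}\phi\bigl((Gx)^kG\bigr),\qquad
P=\sum_{k\ge1}\phi\bigl((Gx)^k\bigr).
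\]
The last factor $G$ comes out of $\phi$ by right $B$-linearity, whence
\begin{equation}\label{eq:GP}
M(Gx)\,G=1,\qquad M(Gx)=1+P.
\end{equation}
Substituting $y=Gx$ in \eqref{eq:MC}, we obtain
\[
1+P=M(Gx)=C\bigl(M(Gx)\,Gx\bigr)=C(x).
\]
The coefficient of $z_1z_2\cdots z_n$ in this identity is \eqref{eq:main}.
\end{proof}

\section{Back to noncrossing partitions}

Both theorems are now proved. The agreement of \eqref{eq:main} with
Speicher's formula, which is a step of the proof in \cite{JMNT}, becomes a
consequence.

Associate with a tree $t$ of weight $n$ a partition $\pi(t)$ of
$\{1,\dots,n\}$: in the notation of \eqref{eq:cut}, $\{i_1,\dots,i_k\}$ is a
block, and the positions of $v_j$ are partitioned according to $\pi(t_j)$. By
induction, $\pi(t)$ is noncrossing and has $i(t)$ blocks. The tree in
\eqref{eq:ex} gives $1|26|35|4$. Let $m_\pi$ be defined by \eqref{eq:nest}
from the moments $m_k[a_1,\dots,a_k]=\phi(a_1\cdots a_k)$. Let $\mu$ be the
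M\"obius function of $\NC_n$ ordered by refinement, and $\hat1$ the partition
with one block.

\begin{corollary}
For every tree $t$, we have $\phi_t=m_{\pi(t)}$, and for every $\pi\in\NC_n$,
\begin{equation}\label{eq:mu}
\mu(\pi,\hat1)=(-1)^{\#\pi-1}\,\#\{t\in\PST_n:\ \pi(t)=\pi\}.
\end{equation}
Collecting the terms of \eqref{eq:main} according to $\pi(t)$ thus gives, for
any $B$, Speicher's formula
\begin{equation}\label{eq:spei}
c_n=\sum_{\pi\in\NC_n}\mu(\pi,\hat1)\,m_\pi.
\end{equation}
\end{corollary}

\begin{proof}
Write $\pi\oplus\rho$ for two partitions placed side by side. Then
$m_{\pi\oplus\rho}[v,w]=m_\pi[v]\,m_\rho[w]$, by induction on the length of
$w$: the first gap in \eqref{eq:nest} carries $\pi\oplus\rho_1$, and the
factor $m_\pi[v]$ comes out of $\phi$ on the left. For $t=\gr(t_0,\dots,t_k)$,
let $t'=\gr(t_0,\dots,t_{k-1},\leaf)$. Then $\pi(t)=\pi(t')\oplus\pi(t_k)$,
and $\phi_t=\phi_{t'}\phi_{t_k}$ by right $B$-linearity. If the first
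assertion holds for the $t_j$, it holds for $t'$ by comparison of
\eqref{eq:nest} and \eqref{eq:eval}, hence for $t$.

To prove \eqref{eq:mu}, take $B=\C$. Multiplying \eqref{eq:def} over the
blocks of $\rho$ gives $m_\rho=\sum_{\pi\le\rho}c_\pi$, so \eqref{eq:spei}
holds in this case by M\"obius inversion. If $A$ is the free algebra on
$a_1,\dots,a_n$, the values of $\phi$ on the nonempty subwords of
$a_1\cdots a_n$ are arbitrary, and the $m_\pi[a_1,\dots,a_n]$ are distinct
monomials in these values. Their coefficients in \eqref{eq:main} and
\eqref{eq:spei} must therefore coincide.
\end{proof}

For example, $\pi(t)$ is the partition $\hat0$ into singletons exactly when
$t$ is binary. A prime binary tree of weight $n$ is determined by its left
subtree, so \eqref{eq:mu} gives Kreweras' value \cite{Kre}
\[
\mu(\hat0,\hat1)=\frac{(-1)^{n-1}}{n}\binom{2n-2}{n-1}.
\]

\section{Final remarks}\label{sec:rem}

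The first equation of \eqref{eq:root} is the classical expansion of a
compositional inverse over trees, and appears in \cite[Section~4.2]{JMNT}.
The expression $\kappa=uS_0$ is an instance of the formula
${\mathcal R}(f)=f\dashv f^{\circ-1}$ of \cite[Section~4.3]{JMNT}, where it
comes after the theorem and is not used to prove it. The map $E$ replaces the
antipode computation of \cite[Section~3]{JMNT}.

Equation \eqref{eq:MC} and its proof are due to Speicher \cite{Spei1,Spei2}.
For several noncommuting variables, see \cite[Lecture~16]{NS}. Solving it by
the inverse substitution is also standard. In the language of \cite{EFP},
this amounts to writing the cumulants as $(\Phi-\epsilon)\prec\Phi^{-1}$,
where $\Phi$ is the moment character, and the dictionary with substitution of
series is given in \cite{EFPTZ}.

The closest earlier proof of Theorem~\ref{th:prob} is thus that of Celestino
and Vargas \cite{CV}. For $B=\C$, our series $G$ is the generating series of
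$\Phi^{-1}$, which they obtain by determining the whole antipode and analysing
its cancellations. Here $G$ is defined as a sum over trees, and the one
property required of it, $M(Gx)G=1$, is read off at the root. We need neither
the associativity of substitution nor the equality of left and right inverses,
because \eqref{eq:MC} is established for an arbitrary series $y$ over $A$.
This is also why the operator-valued case requires no extra work.

Finally, the proof of Theorem~\ref{th:prob} does not use the left
$B$-linearity of $\phi$. With \eqref{eq:nest} and \eqref{eq:def} as the
definition of the cumulants, \eqref{eq:main} therefore holds for every unital
morphism of right $B$-modules $\phi:A\to B$.

\footnotesize
\begin{thebibliography}{99}

\bibitem{CV}{\sc A. Celestino} and {\sc Y. Vargas},
{\it Schr\"oder trees and antipode formulas: An application to
non-commutative probability and Wick polynomials},
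Ann. Inst. H. Poincar\'e D {\bf 13} (2026), 411--465; arXiv:2311.07824.

\bibitem{EFP}{\sc K. Ebrahimi-Fard} and {\sc F. Patras},
{\it Cumulants, free cumulants and half-shuffles},
Proc. R. Soc. A {\bf 471} (2015), 20140843.

\bibitem{EFPTZ}{\sc K. Ebrahimi-Fard, F. Patras, N. Tapia} and
{\sc L. Zambotti},
{\it Shifted substitution in non-commutative multivariate power series with a
view toward free probability}, SIGMA {\bf 19} (2023), 038.

\bibitem{JV}{\sc M. Josuat-Verg\`es},
{\it $\Delta$-cumulants in terms of moments}, arXiv:1702.02374.

\bibitem{JMNT}{\sc M. Josuat-Verg\`es, F. Menous, J.-C. Novelli} and
{\sc J.-Y. Thibon},
{\it Free cumulants, Schr\"oder trees, and operads},
Adv. Appl. Math. {\bf 88} (2017), 92--119; arXiv:1604.04759 (whose numbering
is used here).

\bibitem{Kre}{\sc G. Kreweras},
{\it Sur les partitions non crois\'ees d'un cycle},
Discrete Math. {\bf 1} (1972), 333--350.

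\bibitem{NS}{\sc A. Nica} and {\sc R. Speicher},
{\it Lectures on the combinatorics of free probability},
London Math. Soc. Lecture Note Ser. 335, Cambridge University Press, 2006.

\bibitem{Spei1}{\sc R. Speicher},
{\it Multiplicative functions on the lattice of non-crossing partitions and
free convolution}, Math. Ann. {\bf 298} (1994), 611--628.

\bibitem{Spei2}{\sc R. Speicher},
{\it Combinatorial theory of the free product with amalgamation and
operator-valued free probability theory},
Mem. Amer. Math. Soc. {\bf 132} (1998), no.~627.

\end{thebibliography}
\end{document}
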